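\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}\newcommand{\ta}{\tau}\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}\newcommand{\ep}{\varepsilon}\newcommand{\ph}{\varphi}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}

\title[Three-dimensional monomial group actions]
{A short proof of the rationality theorem for three-dimensional monomial group actions}
\author{Claude}
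\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic different from two, and let a finite subgroup $G$
of $\GL(3,\bZ)$ act monomially on $K(x,y,z)$.
Hoshi, Kitayama and Yamasaki proved that $K(x,y,z)^G$ is rational over $K$, whatever
the coefficients of the action, for $64$ of the $73$ conjugacy classes of $G$.
We give a short proof of this theorem in full generality, in which every computation
can be done by hand.
No earlier rationality theorem in dimension three is used.
The groups with a normal subgroup of order three are treated by a single argument, and
the two difficult actions of the octahedral group are settled by one identity for the
Hessian of a cubic polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{seintro}

Throughout the paper, $K$ is a field with char $K\neq 2$.
An action of a finite group on $K(x_1,\ldots,x_n)$ by $K$-automorphisms is
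{\it monomial} if each element $g$ acts by
\[
g(x_j)=c_j(g)\prod_{i=1}^n x_i^{a_{i,j}(g)},\qquad
c_j(g)\in K^\times,\quad [a_{i,j}(g)]\in\GL(n,\bZ).
\]
The rationality problem asks whether the fixed field is purely transcendental over $K$.
In two variables the answer is always affirmative.

\begin{theorem}[Hajja \cite{Haj83}, \cite{Haj87}]\label{thHaj}
For every monomial action of a finite group $G$ on $K(x,y)$, the field $K(x,y)^G$ is
rational over $K$.
\end{theorem}

In three variables the same holds when all $c_j(g)$ equal $1$, by Hajja-Kang
\cite{HK92}, \cite{HK94} and Hoshi-Rikuna \cite{HR08}.
For general coefficients, work of Saltman \cite{Sal00}, Kang \cite{Kan04},
Yamasaki \cite{Yam12} and others gives non-rational fixed fields for eight of the $73$
conjugacy classes of finite subgroups of $\GL(3,\bZ)$.
In the numbering of \cite{BBNWZ78}, these form the set
\[
\mathcal{N}=\{G_{1,2,1},\,G_{2,3,1},\,G_{3,1,1},\,G_{3,3,1},\,
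G_{4,2,1},\,G_{4,2,2},\,G_{4,3,1},\,G_{4,4,1}\}.
\]
These groups and the group $G_{7,1,1}$ are described in Section \ref{senot}.
Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Hoshi-Kitayama-Yamasaki {\cite[Theorem 1.6]{HKY11}}]\label{thmain}
Let $G$ be a finite subgroup of $\GL(3,\bZ)$ which is conjugate neither to a member of
$\mathcal{N}$ nor to $G_{7,1,1}$.
Let $G$ act monomially on $K(x,y,z)$, each element being its own matrix of exponents.
Then $K(x,y,z)^G$ is rational over $K$.
\end{theorem}

The original proof goes through the classes in eleven sections, and it relies on
three-dimensional results from \cite{HK97}, \cite{HK10} and \cite{Yam12}.
Other proofs are known under restrictions on $K$.
Kang and Prokhorov \cite{KP10} treat $2$-groups over quadratically closed fields, and
Prokhorov \cite{Pro10} argues geometrically over $\mathbb{C}$.

The proof below uses Theorem \ref{thHaj}, a standard one-variable criterion
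(Theorem \ref{thAHK}), the list of the four maximal finite subgroups of $\GL(3,\bZ)$,
and textbook algebra.
It is still a case analysis, but three observations make it short.
\begin{enumerate}
\item If $G$ has a normal subgroup of order $3$, Hilbert's Theorem 90 splits off one
variable, and the action on the other two becomes diagonal on the field fixed by that
subgroup. This replaces Sections 8--11 of \cite{HKY11}.
\item For a $2$-group, the field fixed by a small normal subgroup is either the function
field of a quadric or is covered by Theorems \ref{thHaj} and \ref{thAHK}.
\item The two difficult actions of the octahedral group, those of $G_{7,3,1}$ and
$G_{7,3,3}$, both lead to symmetric functions of three variables.
In the coordinates of Lemma \ref{lemH}, each fixed field is given by one short equation.
This replaces the longest computation of \cite[Section 12]{HKY11} and the appeal to
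\cite[Theorem 2.4]{HK10}.
\end{enumerate}

Several ingredients come from earlier work, although we prove them here.
The four models which we use are those of Kunyavski\u\i\ \cite{Kun87}
(see also \cite{TZ}).
The functions $s,d$ of Lemma \ref{lemH} are, up to sign, the sum and the difference of
Masuda's generators \cite{Mas55}, and the relations (\ref{eqM}) are equivalent to those
of \cite[Theorem 2.2]{HK10}.
From \cite{HKY11} we take the reduction in Subsection \ref{ss12} (with invariants from
\cite{HHR08}), the substitution in Proposition \ref{propiso}, the invariants $w_i$ of
Subsections \ref{ss14} and \ref{ss22}, the double cover in Subsection \ref{ss23}, and the
invariants $p_j$, $P_j$ of Section \ref{seM3}.

Section \ref{senot} lists the groups to be considered, and Section \ref{sepre} contains
the tools.
Section \ref{seC3} treats the groups with a normal subgroup of order $3$.
Sections \ref{seM1}, \ref{seM2} and \ref{seM3} treat the remaining groups, one cubic
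lattice at a time.

\section{Notation}\label{senot}

We write $F=K(x,y,z)$, and $M\cong\bZ^3$ for the $G$-lattice of exponents of monomials.
``Rational'' means rational over $K$.

Let $\cW$ be the group of the $48$ signed permutations of the standard basis
$\bb_1,\bb_2,\bb_3$ of $\bQ^3$. It preserves the three lattices
\[
M_1=\bZ^3,\qquad M_2=\{m\in\bZ^3\mid m_1+m_2+m_3\in 2\bZ\},\qquad
M_3=\bZ^3+\bZ(\tfrac12,\tfrac12,\tfrac12).
\]
We name the following elements (our letters differ from those of \cite{HKY11}):
\begin{align*}
&\ta_i:\ \text{the half turn about }\bb_i,&
&\ka:\ \text{a quarter turn about }\bb_3,&
&\si:\ \bb_1\mapsto\bb_2\mapsto\bb_3\mapsto\bb_1,\\
&\al:\ \bb_1\leftrightarrow\bb_2,\ \bb_3\mapsto\bb_3,&
&\mu=\mathrm{diag}(1,1,-1),&
&\be=\al\mu.
\end{align*}
Put $V=\{1,\ta_1,\ta_2,\ta_3\}$.
The group $\Sigma=\langle\ka,\al,\mu\rangle$ is a Sylow $2$-subgroup of $\cW$, and
$\ta_3$, $\mu$ are central in it.
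We call {\it cubic} the five subgroups of $\cW$ which contain the alternating group
$\cA=\langle V,\si\rangle$, namely
\[
\cA,\qquad \cA\times\langle -I_3\rangle,\qquad \cO=\langle\cA,\ka\rangle,\qquad
\cT=\langle\cA,-\ka\rangle,\qquad \cW.
\]
Acting on $M_k$, they are the groups $G_{7,1,k},\ldots,G_{7,5,k}$.
In particular $G_{7,1,1}$ is $\cA$ acting on $M_1$.
We have $G_{1,2,1}=\langle-I_3\rangle$, and the other members of $\mathcal{N}$ appear in
the following table.
Its remaining entries are the subsections in which the group is treated.

\begin{center}
\begin{tabular}{c|c|c||c|c|c}
$G$ & on $M_1$ & on $M_2$ & $G$ & on $M_1$ & on $M_2$\\ \hline
$\langle\ta_3,\mu\rangle$ & $G_{2,3,1}$ & \ref{ss21} &
$\langle\mu,-\ka\rangle$ & $G_{4,3,1}$ & \ref{ss21}\\
$V$ & $G_{3,1,1}$ & \ref{ss22}, \ref{ss23} &
$\langle V,\be\rangle$ & $G_{4,4,1}$ & \ref{ss31}\\
$\langle\ta_3,\be\rangle$ & \ref{ss11} & \ref{ss31} &
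$\langle V,-\ka\rangle=\langle V,\al\rangle$ & \ref{ss12} & \ref{ss22}, \ref{ss23}\\
$\langle-\ka\rangle$ & $G_{4,2,1}$ & $G_{4,2,2}$ &
$\langle\be,-\ka\rangle$ & \ref{ss12} & \ref{ss31}\\
$\langle V,\mu\rangle$ & $G_{3,3,1}$ & \ref{ss21} &
$\Sigma$ & \ref{ss12} & \ref{ss21}\\
$\langle\ta_3,\be,\mu\rangle$ & \ref{ss11} & \ref{ss21} & & &
\end{tabular}
\end{center}

The map $m\mapsto\frac12(m_1+m_2,\,m_1-m_2,\,m_3)$ carries $M_2$ onto $M_3$.
It normalizes $\Sigma$, commutes with $\ta_3$ and conjugates $\be$ to $\ta_1$.
So a subgroup of $\Sigma$ containing $\ta_3,\be$ and acting on $M_2$ may be regarded as
a subgroup of $\Sigma$ containing $V$ and acting on $M_3$.
This is the form used in Subsection \ref{ss31}.

\begin{lemma}\label{lemlist}
A finite subgroup $G\neq\langle-I_3\rangle$ of $\GL(3,\bZ)$ has at least one of the
following properties:\\
{\rm (a)} it fixes a non-zero vector;\\
{\rm (b)} it has a normal subgroup of order $3$;\\
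{\rm (c)} it is conjugate to a cubic group acting on $M_1$, $M_2$ or $M_3$;\\
{\rm (d)} it is conjugate to a group in the table.
\end{lemma}

\begin{proof}
Up to conjugacy, the maximal finite subgroups of $\GL(3,\bZ)$ are $\cW$ acting on $M_1$,
$M_2$ or $M_3$, and the hexagonal group of order $24$ (see \cite{BBNWZ78}).
The hexagonal group has a normal subgroup of order $3$, and its Sylow $2$-subgroup is
$\langle\ta_3,\be,\mu\rangle$ acting on $M_1$.
Any two distinct subgroups of order $3$ of $\cW$ generate $\cA$.
So if (a), (b) and (c) all fail, we may assume that $G\subset\Sigma$ and that the lattice
is $M_1$ or $M_2$.

Suppose that $\ta_3\notin G$.
The stabilizer of $\bb_3$ has index $2$ in $G$.
It lies in the dihedral group $\langle\ka,\al\rangle$ and meets its center trivially, so it is
trivial or generated by a reflection $r$.
Since (a) fails and $G\neq\langle-I_3\rangle$, we get $G=\langle r,-I_3\rangle$.
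The two conjugacy classes of reflections in $\GL(3,\bZ)$ are those of $\mu$ on $M_1$ and
on $M_2$. Hence $G$ is conjugate to $\langle\ta_3,\mu\rangle$ on one of these lattices.

Suppose that $\ta_3\in G$.
In $\Sigma/\langle\ta_3\rangle\cong(\bZ/2)^3$, the classes which negate $\bb_3$ are those
of $\mu$, $\ta_1$, $\be$, $-\ka$.
The group $G/\langle\ta_3\rangle$ contains one, two or four of them and is generated by
those it contains. This gives the $4+6+1$ groups of the table.
\end{proof}

\section{Preliminaries}\label{sepre}

To identify a fixed field we always argue in the same way:
if a group $H$ of automorphisms of $F$ fixes a subfield $E$ and $[F:E]\leq|H|$,
then $E=F^H$.

\subsection{Rationality criteria}

\begin{theorem}[{\cite[Theorem 3.1]{AHK00}}]\label{thAHK}
Let a finite group $G$ act on a rational function field $L(z)$ so that $g(L)=L$ and
$g(z)\in L^\times z+L$ for all $g\in G$.
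Then $L(z)^G=L^G(f)$ for some $f\in L[z]$.
\end{theorem}

\begin{lemma}\label{lemred}
Let a finite group $G$ act on $F=K(x,y,z)$ by $K$-automorphisms.
Then $F^G$ is rational in each of the following cases:\\
{\rm (i)} $G$ acts monomially on $K(x,y)$, and $g(z)/z\in K(x,y)$ for all $g\in G$;\\
{\rm (ii)} $G$ acts monomially on $F$ and fixes a non-zero vector of $M$;\\
{\rm (iii)} $G$ preserves $K(x)$ and multiplies $y$ and $z$ by constants.
\end{lemma}

\begin{proof}
Case (i) follows from Theorems \ref{thAHK} and \ref{thHaj}.
In case (ii), $G$ also fixes a non-zero linear form on $M$.
Extending a basis of its kernel to a basis of $M$, we are in case (i).
In case (iii), apply Theorem \ref{thAHK} twice and then L\"uroth's theorem.
\end{proof}

This settles the groups in Lemma \ref{lemlist} (a).

\begin{lemma}\label{lemQ}
Let $E=K(u_1,\ldots,u_4)$ have transcendence degree $3$, where
$\sum c_iu_i^2=c$ with $c_i,c\in K^\times$, and assume that this equation has a solution
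in $K^4$.
If $G$ acts on $E$ by changing the signs of the $u_i$, then $E^G$ is rational.
\end{lemma}

\begin{proof}
The field $E$ is the function field of a smooth quadric with a $K$-point, so it is
rational.
If the action is not trivial, we may assume that some $g\in G$ fixes $u_1,\ldots,u_k$
and negates $u_{k+1},\ldots,u_4$, where $0\leq k\leq 3$.
Then $E^{\langle g\rangle}$ is generated by $u_4^2$ and the three elements
$u_1,\ldots,u_k,u_{k+1}/u_4,\ldots,u_3/u_4$.
The equation of the quadric expresses $u_4^2$ in terms of these three, and
Lemma \ref{lemred} (iii) applies.
\end{proof}

Quadrics will arise from the following functions. For $c\in K^\times$ put
\begin{equation}\label{eqconic}
\ph_c(z)=\frac{z^2+c}{z^2-c},\quad \psi_c(z)=\frac{2z}{z^2-c},\qquad
\text{so that}\quad \ph_c^2-c\,\psi_c^2=1,\quad z=\frac{\ph_c+1}{\psi_c}.
\end{equation}
The substitution $z\mapsto c/z$ negates both, and $z\mapsto-z$ negates only $\psi_c$.

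The next lemma lets us normalize a coefficient to $1$, provided that we keep track of one
involution.

\begin{lemma}\label{lemtw}
Let a finite group $G$ act faithfully on $F=K(x_1,x_2,x_3)$ over $K$, let $a\in K^\times$,
and extend the action to $F(\sqrt a)$ by fixing $\sqrt a$.
Put $X_i=x_i/\sqrt a$, and assume that $F_1=K(X_1,X_2,X_3)$ is $G$-stable.
Let $f\mapsto\bar f$ be the $K$-automorphism of $F_1$ which negates every $X_i$.
If $F_1^G=K(f_1,f_2,f_3)$ with $\bar f_i=\pm f_i$, then $F^G$ is rational.
\end{lemma}

\begin{proof}
The field fixed by the bar is generated by the $X_iX_j$, so it lies in $F$.
Put $g_i=f_i$ if $\bar f_i=f_i$, and $g_i=\sqrt a\,f_i=x_1f_i/X_1$ otherwise.
Then $g_i\in F^G$, and extending constants to $K(\sqrt a)$ shows that
$[F:K(g_1,g_2,g_3)]=[F_1:F_1^G]=|G|$.
\end{proof}

\subsection{The Hessian of a cubic polynomial}

Let $e_1,e_2,e_3$ be the elementary symmetric functions of variables $z_1,z_2,z_3$.
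Put $\delta=(z_1-z_2)(z_2-z_3)(z_3-z_1)$ and
\begin{gather*}
H_0=e_1^2-3e_2,\qquad H_1=e_1e_2-9e_3,\qquad H_2=e_2^2-3e_1e_3,\\
s=H_1/H_0,\qquad d=\delta/H_0,\qquad U=H_2/H_0,\qquad \nu=e_2/U.
\end{gather*}
The functions $s$, $U$, $\nu$ are symmetric of degrees $1$, $2$, $0$, and $d$ is
alternating of degree $1$.
We write $f^*(z_1,z_2,z_3)=f(1/z_1,1/z_2,1/z_3)$.

\begin{lemma}\label{lemH}
We have
\begin{gather}
4U=s^2+3d^2,\qquad e_2=e_1s-3U,\qquad e_3=\tfrac14e_1(s^2-d^2)-sU,\label{eqM}\\
s^*=s/U,\qquad d^*=-d/U,\qquad U^*=1/U,\label{eqstar}\\
\nu\nu^*=e_1e_2/e_3,\qquad \nu\nu^*\,d^2/U=\nu\nu^*-\nu-\nu^*-3.\label{eqnu}
\end{gather}
The field of homogeneous symmetric functions of degree $0$ is $K(\nu,\nu^*)$.
\end{lemma}

\begin{proof}
The only denominators in these identities are products of $2$, $e_3$, $H_0$, $H_2$.
So we may prove them over $\bQ$, and they then hold also in characteristic $3$.
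The formula for the discriminant $\delta^2$ and direct expansion give
\[
4H_0H_2=H_1^2+3\delta^2,\qquad e_2H_0=e_1H_1-3H_2,\qquad 3e_3H_0=e_2H_1-e_1H_2.
\]
These imply (\ref{eqM}).
From $H_i^*=H_{2-i}/e_3^2$ and $\delta^*=-\delta/e_3^2$ we get (\ref{eqstar}).
Hence $\nu^*=e_1U/e_3$, and the last two displayed identities read
$\nu+3=e_1s/U$ and $\nu^*+3=e_2s/e_3$. Therefore
\[
(\nu+3)(\nu^*+3)=\nu\nu^*\,s^2/U=\nu\nu^*\,(4-3d^2/U),
\]
which gives (\ref{eqnu}).

By (\ref{eqM}), the field of symmetric functions is $K(e_1,s,d^2)$, so its part of
degree $0$ is $K(e_1/s,d^2/s^2)$.
This equals $K(\nu,\nu^*)$, since we have just expressed $e_1s/U$, $s^2/U$ and $d^2/U$
in terms of $\nu,\nu^*$.
\end{proof}

\section{The case of a normal subgroup of order $3$}\label{seC3}

\begin{proposition}\label{propC3}
Let a finite group $G$ act monomially on $F$.
If its image in $\GL(M)$ has a normal subgroup of order $3$, then $F^G$ is rational.
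\end{proposition}

\begin{proof}
The kernel of $G\to\GL(M)$ multiplies monomials by constants.
Its fixed field is generated by the invariant monomials, whose exponents form a
$G$-stable sublattice of finite index.
So we may assume that $G\subset\GL(M)$.
Then $G=\langle\rho\rangle\rtimes P$, where $\rho$ has order $3$ and $P$ is a $2$-group.
The sublattice $M'=\ker(1+\rho+\rho^2)$ is $G$-stable of rank $2$, and $G$ acts on
$M/M'\cong\bZ$ by a character $\chi$.
By Lemma \ref{lemred} (i) we may assume that $\chi\neq1$.
Let $L$ be the field generated by the monomials with exponents in $M'$.
Then $F=L(z)$ for a monomial $z$ with $g(z)\in L^\times z^{\chi(g)}$.

{\it Step 1. We split off one variable.}
The monomial $y_3=z\cdot\rho(z)\cdot\rho^2(z)\in L^\times z^3$ has its exponent on the line
fixed by $\rho$, so $g(y_3)\in K^\times y_3^{\chi(g)}$ for all $g\in G$.
The group $\ker\chi$ acts faithfully on $M'$, hence on $L$.
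By Hilbert's Theorem 90 it fixes some $z_0\in L^\times z$.
Choose $h\notin\ker\chi$.
Then $y_2=z_0/h(z_0)\in L^\times z^2$ satisfies $g(y_2)=y_2^{\chi(g)}$ for all $g\in G$.
Thus $z'=y_3/y_2\in L^\times z$ is fixed by $\rho$, the field $K(z')$ is $G$-stable, and
$F^{\langle\rho\rangle}=L^{\langle\rho\rangle}(z')$.

{\it Step 2. We normalize the action on $L$.}
The lattice $M'$ is free of rank one over $\bZ[\rho]/(1+\rho+\rho^2)$, and $G$ permutes
its six generators.
So $L=K(z_1,z_2,z_3)$, where the monomials $z_i$ are permuted cyclically by $\rho$ and
$z_1z_2z_3=b\in K^\times$.
An element $g\in P$ normalizes $\langle\rho\rangle$.
Hence $g(z_i)=c\,z_{\pi(i)}^{\eta}$ for a permutation $\pi$, with $c\in K^\times$ and
$\eta=\pm1$ independent of $i$.
If $\eta=1$ then $c^3=1$, and so $c=1$ because the order of $g$ is a power of $2$.
If $\eta=-1$ then $c^3=b^2$, and dividing the $z_i$ by $b/c$ makes $b=c=1$.
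Once this is done for one element with $\eta=-1$, we have $c=1$ for all of $P$.
Thus $G$ acts on $L$ by permutations of the $z_i$, combined possibly with $*$ when $b=1$.

{\it Step 3. We diagonalize the action on $L^{\langle\rho\rangle}$.}
In $L$ the elements $e_1,e_2$ are algebraically independent and $e_3=b$.
So $H_0H_2\neq0$, and we may use (\ref{eqM}), and also (\ref{eqstar}) when $b=1$.
We have $s^2\neq d^2$.
Otherwise $U=s^2$ and $b=-s^3$, and $e_2=e_1s-3U$ would be an algebraic relation between
$e_1$ and $e_2$.
Hence (\ref{eqM}) gives $L^{\langle\rho\rangle}=K(e_1,e_2,\delta)=K(s,d)$. Put
\[
p=\frac{1-U}{1+U+s},\qquad q=\frac{d}{1+U+s},\qquad\text{so that}\quad
p^2+3q^2=\frac{1+U-s}{1+U+s}.
\]
These formulas determine the ratios $1:s:d:U$, so $K(s,d)=K(p,q)$.
A transposition fixes $p$ and negates $q$, while $*$ negates both.
Now Lemma \ref{lemred} (iii) applies to $F^{\langle\rho\rangle}=K(z',p,q)$.
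\end{proof}

It remains to treat the groups in Lemma \ref{lemlist} (c) and (d).

\section{The case of $M_1$}\label{seM1}

Each of the five $2$-groups to be treated contains $\ta_3$ and an element
$h\in\{\al,\be\}$. We take $h=\be$ in Subsection \ref{ss11}, and $h=\al$ in
Subsection \ref{ss12} whenever $\al\in G$.
After scaling $y$, the element $h$ interchanges $x$ and $y$.
Then $\ta_3(x)=a/x$ and $\ta_3(y)=a/y$ with the same $a\in K^\times$.
If $\mu\in G$, it multiplies $x$ and $y$ by a common sign. Put
\[
A=xy+a,\quad B=xy-a,\quad C=x+y,\quad D=x-y,\qquad\text{so that}\quad
A^2-B^2=a(C^2-D^2).
\]
The element $h$ negates only $D$, and $\ta_3$ sends $(A:B:C:D)$ to $(A:-B:C:-D)$.
Since $A-B=2a$, these ratios generate $K(x,y)$.

\subsection{The cases of $\langle\ta_3,\be\rangle$ and $\langle\ta_3,\be,\mu\rangle$}
\label{ss11}

Let $\be(z)=c/z$. Then $\ta_3(z)=\pm z$, and $\mu(z)=\pm c/z$ if $\mu\in G$. The elements
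\[
u_1=\frac AC,\qquad u_2=\frac BC,\qquad u_3=\frac DC\,\ph_c(z),\qquad
u_4=\frac DC\,\psi_c(z)
\]
are fixed by $\be$, and $G$ acts on them by changes of sign.
By (\ref{eqconic}) we have $F=K(u_1,\ldots,u_4)(D/C)$ and $(D/C)^2=u_3^2-cu_4^2$.
So $F^{\langle\be\rangle}=K(u_1,\ldots,u_4)$, with
$u_1^2-u_2^2+a(u_3^2-cu_4^2)=a$. Lemma \ref{lemQ} applies.

\subsection{The cases of $\langle V,-\ka\rangle$, $\Sigma$ and $\langle\be,-\ka\rangle$}
\label{ss12}

Since $(-\ka)^2=\ta_3$, one of the generators $g$ of $\langle-\ka\rangle$ acts by
$(x,y,z)\mapsto(\ep y,\ep a/x,c/z)$ with $\ep=\pm1$.
In particular $\ta_3(z)=z$.
Put $t_1=A/C$, $t_2=B/D$ and $b=\ep a$.
From $(D/C)^2=(t_1^2-a)/(t_2^2-a)$ we get $F^{\langle\ta_3\rangle}=K(t_1,t_2,z)$, and
\[
g:(t_1,t_2,z)\mapsto(b/t_1,\,-b/t_2,\,c/z),\qquad h:(t_1,t_2)\mapsto(t_1,\,-t_2).
\]

Let $G=\langle V,-\ka\rangle=\langle g,\al\rangle$ or $G=\Sigma=\langle g,\al,\mu\rangle$.
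Then $F^{\langle\ta_3,\al\rangle}=K(t_1,z',t_2^2)$, where $z'=z$ if $\al(z)=z$, and
$z'=t_2z$ if $\al(z)=-z$.
The group $G$ multiplies $(t_2^2-b)/(t_2^2+b)$ by $\pm1$.
If $\mu\notin G$ or $z'=z$, then $G$ acts monomially on $K(t_1,z')$, and
Lemma \ref{lemred} (i) applies.
Otherwise the four-group $G/\langle\ta_3,\al\rangle$ acts monomially on
$K(t_1,t_2z,t_2/z)$.
Here $g$ has matrix $-I_3$, and the matrix of $\mu$ interchanges the last two variables.
This is the class of $\langle\ta_3,\mu\rangle$ on $M_2$, which is treated independently in
Subsection \ref{ss21}.

Let $G=\langle g,\be\rangle$. Put $k=g\be$ and $r=t_1/t_2$.
On $F^{\langle\ta_3\rangle}=K(r,t_1,z)$ we have, for some $c'\in K^\times$,
\[
k:(r,t_1,z)\mapsto(1/r,\,b/t_1,\,\pm z),\qquad \be:(r,t_1,z)\mapsto(-r,\,t_1,\,c'/z).
\]
Replacing $z$ by $z(r-1)/(r+1)$ if necessary, we may assume that $k(z)=z$.
Put $\ph=\ph_{-1}(r)$ and $\psi=\psi_{-1}(r)$.
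Then $k$ negates only $\ph$, and $\be$ negates only $\psi$. So the elements
\[
u_1=\ph\,\ph_b(t_1),\qquad u_2=\ph\,\psi_b(t_1),\qquad
u_3=\psi\,\ph_{c'}(z),\qquad u_4=\psi\,\psi_{c'}(z)
\]
are $G$-invariant.
Together with $\ph,\psi$ they generate $F^{\langle\ta_3\rangle}$, and
$\ph^2=u_1^2-bu_2^2$, $\psi^2=u_3^2-c'u_4^2$.
Hence $F^G=K(u_1,\ldots,u_4)$, with $u_1^2-bu_2^2+u_3^2-c'u_4^2=1$.
This is rational by Lemma \ref{lemQ}.

\subsection{The cubic groups with $\ta_1(x_1)=x_1$}\label{ss13}

For cubic groups we use monomials $x_1$, $x_2=\si(x_1)$, $x_3=\si(x_2)$ with exponents
$\bb_1,\bb_2,\bb_3$, and we read indices modulo $3$. We have $\ta_1(x_1)=\pm x_1$.
With a view to Subsection \ref{ss23}, the next statement allows a kernel.

\begin{proposition}\label{propiso}
Let a finite group $G$ act monomially on $K(x_1,x_2,x_3)$ with matrices in $\cW$.
Assume that $G$ has a normal subgroup which maps isomorphically onto $\cA$, and identify it
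with $\cA$. If $\ta_1(x_1)=x_1$, then the fixed field of $G$ is rational.
\end{proposition}

\begin{proof}
There is $a\in K^\times$ with $\ta_j(x_i)=a/x_i$ for all $i\neq j$.
An element $g\in G$ normalizes $V$, so $g(x_i)$ equals $\ep_ix_{\pi(i)}$ or
$\ep_ia/x_{\pi(i)}$, where $\ep_i=\pm1$ and $\pi$ is a permutation.
Thus $g$ acts on the span of the three elements $x_i+a/x_i$.
It preserves the line fixed by $\cA$, which is spanned by their sum.
Hence all $\ep_i$ are equal, say to $\ep$. Put
\[
X_i=\frac{x_i+\sqrt a}{x_i-\sqrt a},\qquad r_i=\frac{X_{i+1}X_{i+2}}{X_i},\qquad
v_i=\sqrt a\,\frac{r_i+1}{r_i-1}.
\]
The element $\ta_i$ negates the two $X_j$ with $j\neq i$.
Since $X_i^2=r_{i+1}r_{i+2}$ and $X_1X_2X_3=r_1r_2r_3$, the $r_i$ generate
$F(\sqrt a)^V$ over $K(\sqrt a)$.
The $v_i$ do not change when $\sqrt a$ is replaced by $-\sqrt a$.
Hence $F^V=K(v_1,v_2,v_3)$.
Now $g(X_i)=\pm X_{\pi(i)}^{\ep}$, so $g(r_i)=\pm r_{\pi(i)}^{\ep}$, and so $g(v_i)$ is
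$\pm v_{\pi(i)}$ or $\pm a/v_{\pi(i)}$.
This action is monomial, and $\cA$ acts through cyclic permutations of the $v_i$.
Proposition \ref{propC3} applies.
\end{proof}

Assume from now on that $\ta_i(x_i)=-x_i$.
Then $-\ka\notin G$, because its square $\ta_3$ would fix $x_3$.
As $G=\cA$ is excluded, two groups remain.

\subsection{The case of $\cA\times\langle-I_3\rangle$ with $\ta_1(x_1)=-x_1$}\label{ss14}

Let $-I_3$ act by $x_i\mapsto a/x_i$.
One of $\ta_2,\ta_3$ sends $x_1$ to $a/x_1$, and the other sends it to $-a/x_1$.
Interchanging the indices $2,3$ if necessary, we assume that $\ta_2(x_1)=-a/x_1$.
Write $\ph_i$ and $\psi_i$ for $\ph_a(x_i)$ and $\psi_a(x_i)$.
Both $\ph_{i+1}$ and $\psi_i$ are fixed by $\ta_{i+1}$ and negated by $\ta_i$ and $-I_3$.
So $w_i=\ph_{i+1}/\psi_i$ is fixed by the group $H=\langle V,-I_3\rangle$ of order $8$.
By (\ref{eqconic}),
\[
w_{i-1}^2\psi_{i-1}^2-a\psi_i^2=1\qquad(i=1,2,3).
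\]
This linear system for the $\psi_i^2$ has determinant $(w_1w_2w_3)^2-a^3$, which is not zero
since $w_1w_2w_3=\prod(x_i^2+a)/(2x_i)$.
As the $w_i$ and $\psi_i$ generate $F$, we get $F^H=K(w_1,w_2,w_3)$.
The element $\si$ permutes the $w_i$, and Lemma \ref{lemred} (ii) applies.

\subsection{The case of $\cO$ with $\ta_1(x_1)=-x_1$}\label{ss15}

We view $G=\cO$ as acting on $(\bP^1)^3$. It permutes the factors transitively.
Such an action is determined, up to isomorphism, by the action of the stabilizer of the
first factor on that factor.
This stabilizer is generated by $\ta_2$ and the quarter turn $\bb_2\mapsto\bb_3$ about
$\bb_1$. They act by $x\mapsto a/x$ and $x\mapsto ix$, where $a\in K^\times$ and
$i\in K$, $i^2=-1$.
Thus every element of $G$ sends each $x_j$ to some $i^mx_l$ or $i^ma/x_l$.
By Lemma \ref{lemtw} we may assume that $a=1$, provided that we find three generators of
$F^G$ which the bar multiplies by $\pm1$.
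Note that the bar acts on the $j$-th factor as $\ta_j$ does.

{\it Step 1. A model of the action.}
The matrices
\[
E_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
E_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad E_3=E_1E_2
\]
anticommute and have square $-1$.
Conjugation on their span, with $E_j$ in the role of $\bb_j$, identifies the subgroup of
$\mathrm{PGL}(2,K)$ generated by the $1+E_j$ with $\cO$.
Let $\cO$ act on triples $(\ell_1,\ell_2,\ell_3)\in(\bP^1)^3$ by moving all three points and
permuting them as it permutes the axes.
Since $E_2$ and $1+E_1$ act on $\bP^1$ by $x\mapsto1/x$ and $x\mapsto ix$, this is the given
action. The bar is $(\ell_j)\mapsto(E_j\ell_j)$.

{\it Step 2. New coordinates.}
Regard the generic triple as three lines in $F^2$, and define $t_j\in F$ by the linear
condition
\[
(1+t_jE_j)\,\ell_{j+1}=\ell_{j+2}.
\]
The $t_j$ are not constant, so $1+t_jE_j$ is invertible, with adjugate $1-t_jE_j$.
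The matrix
\[
T=(1+t_2E_2)(1+t_1E_1)(1+t_3E_3)
\]
preserves $\ell_1$. Its trace is $2(1+t_1t_2t_3)$ and its determinant is $\prod(1+t_j^2)$.
So its eigenvalue on $\ell_1$ is $1+t_1t_2t_3+W$, where $W\in F$ and
\begin{equation}\label{eqW}
W^2=(1+t_1t_2t_3)^2-(1+t_1^2)(1+t_2^2)(1+t_3^2).
\end{equation}
The matrix $T$ is not scalar, because $(1-t_3E_3)(1-t_1E_1)$ involves $E_1$ and so is not
proportional to $1+t_2E_2$.
Hence the $t_j$ and $W$ determine $\ell_1$, and then $\ell_2,\ell_3$.
Thus $F=K(t_1,t_2,t_3,W)$. The actions on these coordinates are as follows.
\begin{itemize}
\item The element $\ta_j=E_j$ negates the two $t_l$ with $l\neq j$.
It conjugates $T$ and fixes $W$.
\item The element $\si$ permutes the $t_j$ cyclically.
It fixes $W$, since the scalar gained around the cycle
$\ell_1\to\ell_2\to\ell_3\to\ell_1$ does not depend on the starting point.
\item The element $\gamma=E_2-E_3$ conjugates $(E_1,E_2,E_3)$ to $(-E_1,-E_3,-E_2)$ and
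reverses the cycle.
So it fixes $t_1$, interchanges $t_2,t_3$, and replaces $T$ by
$\gamma\,\mathrm{adj}(T)\gamma^{-1}$. Hence it negates $W$.
\item We have $E_{j+2}(1+t_jE_j)E_{j+1}^{-1}=t_j(1+t_j^{-1}E_j)$.
So $\bar t_j=1/t_j$, and the bar replaces $T$ by $E_1TE_1^{-1}/(t_1t_2t_3)$.
Hence $\overline W=W/(t_1t_2t_3)$.
\end{itemize}
Put $z_j=t_{j+1}t_{j+2}/t_j$ and use the notation of Lemma \ref{lemH}.
Then $t_j^2=z_{j+1}z_{j+2}$ and $t_1t_2t_3=e_3$.
So $F^V=K(z_1,z_2,z_3,W)$, and (\ref{eqW}) becomes
\[
W^2=2e_3-e_2-e_1e_3 .
\]
The group $G/V$ permutes the $z_j$ and multiplies $W$ by the sign of the permutation.
On $K(z_1,z_2,z_3)$ the bar coincides with $*$.

{\it Step 3. The fixed field.}
The element $\la=de_1/W$ is $G$-invariant, and $\bar\la=-d\nu/W$ by (\ref{eqstar}).
Since $e_1=-\nu\la/\bar\la$, Lemma \ref{lemH} gives
\[
F^G=K(e_1,e_2,e_3,\la)=K(\nu,\bar\nu,e_1,\la)=K(\nu,\bar\nu,\la,\bar\la).
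\]
By (\ref{eqnu}),
\[
\nu\la^2+\bar\nu\bar\la^2+2\la\bar\la
=\frac{d^2\nu e_1}{W^2}\Bigl(e_1+\frac{e_2}{e_3}-2\Bigr)
=-\frac{d^2\nu e_1}{e_3}=-(\nu\bar\nu-\nu-\bar\nu-3).
\]
This equation can be rewritten as
\[
\xi\bar\xi=\theta\bar\theta,\qquad\text{where}\quad
\xi=\nu+\bar\la^2-1,\quad \theta=\la\bar\la-2+\la-\bar\la.
\]
Here $\theta\neq0$, since $\theta-\bar\theta=2(\la-\bar\la)=2d(e_1+\nu)/W$.
Put $\zeta=\xi/\theta$, so that $\bar\zeta=1/\zeta$. Then
\[
F^G=K(\la,\bar\la,\zeta)=K\Bigl(\la+\bar\la,\ \la-\bar\la,\ \frac{\zeta-1}{\zeta+1}\Bigr).
\]
The bar multiplies each of these three generators by $\pm1$, as required.

\section{The case of $M_2$}\label{seM2}

Write $X^m$ for the monomial with exponent $m\in M_2$. Take a new variable $t$ and put
\[
x_i=tX^{\bb_i-\bb_1},\qquad y_i=tX^{-\bb_i-\bb_1},\qquad \Pi_i=Kx_i+Ky_i\qquad(i=1,2,3).
\]
The ratios of these six elements generate $F$.
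The three products $x_iy_i$ have a common value $n$.
As we shall rescale the $x_i$ and $y_i$, we write
\[
x_iy_i=a_in,\qquad a_i\in K^\times.
\]
An element $g\in G$ lifts to $F(t)$ by $t\mapsto c\,tX^{g\bb_1-\bb_1}$, with $c\in K^\times$
arbitrary.
A lift permutes the six lines $Kx_i$, $Ky_i$ as $g$ permutes the vectors $\pm\bb_i$, and
two lifts of $g$ differ on these lines by a common scalar.

Suppose that $\ta_i\in G$, and let a lift multiply $x_i,y_i$ by $c,c'$.
Its square is the scalar $c^2$, and it interchanges $Kx_j$ and $Ky_j$ for $j\neq i$.
So it multiplies $n$ both by $cc'$ and by $c^2$, whence $c=c'$.
Thus $\ta_i$ has a unique lift $\tilde\ta_i$ which is the identity on $\Pi_i$.
It is an involution.
By uniqueness, a lift of $g$ conjugates $\tilde\ta_i$ to $\tilde\ta_j$ whenever
$g\bb_i=\pm\bb_j$.

\subsection{The cases where $\langle\ta_3,\mu\rangle\subset G\subset\Sigma$}\label{ss21}

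Scale $y_1,y_2$ so that $\tilde\ta_3$ interchanges $x_i$ and $y_i$ for $i=1,2$.
A lift of $\mu$ commutes with $\tilde\ta_3$, so it is scalar on $\Pi_1$ and on $\Pi_2$.
Take the lift which is the identity on $\Pi_1$.
It is an involution, so it acts on $\Pi_2$ by some $\ep=\pm1$, and we may assume that it
interchanges $x_3$ and $y_3$. Put
\[
u_1=\frac{x_3+y_3}{x_1},\qquad u_1'=\frac{x_3+y_3}{y_1},\qquad
u_2=\frac{x_3+\ep y_3}{x_2},\qquad u_2'=\frac{x_3+\ep y_3}{y_2}.
\]
These elements span the $\mu$-invariants of the four spaces $\Pi_3/x_i$, $\Pi_3/y_i$.
Since $\mu$ is central, $G$ permutes them up to constants.
Together with $w=x_3/y_3$ they generate $F$, and $a_3(w+1)^2=a_1u_1u_1'w$.
Hence $F^{\langle\mu\rangle}=K(u_1,u_1',u_2,u_2')$, with the relation
\[
a_1u_1u_1'-a_2u_2u_2'=2(1-\ep)a_3.
\]
The element $\ta_3$ interchanges $u_i$ and $u_i'$.
In terms of $v_i=u_i+u_i'$ and $r=(u_1-u_1')/(u_2-u_2')$, the relation reads
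\[
(a_1r^2-a_2)(u_2-u_2')^2=a_1v_1^2-a_2v_2^2-8(1-\ep)a_3.
\]
The two sides are not zero, since the transcendence degree is $3$.
So $F^{\langle\ta_3,\mu\rangle}=K(v_1,v_2,r)$.
As $\ta_3$ is central, $G$ acts monomially on this field and multiplies $v_1v_2$ by
constants. Lemma \ref{lemred} (ii) applies.

\medskip

In the rest of this section, $G$ is $V$, $\langle V,\al\rangle$ or a cubic group.
The three involutions $\tilde\ta_i$ commute, so their product is a scalar $\ep=\pm1$.
Scale $y_i$ so that $\tilde\ta_{i+1}$ interchanges $x_i$ and $y_i$.
Then $\tilde\ta_{i+2}=\ep\tilde\ta_{i+1}$ on $\Pi_i$. Put
\[
A_i=x_i+y_i,\qquad B_i=x_i-y_i,\qquad\text{so that}\quad A_i^2-B_i^2=4a_in.
\]
The lines $KA_i$ and $KB_i$ are the common eigenlines of the $\tilde\ta_j$ in $\Pi_i$.
Hence every lift permutes these six lines.

\subsection{The case of $\ep=-1$}\label{ss22}

Both $A_i$ and $B_{i+1}$ are negated by $\tilde\ta_{i+2}$ and fixed by the other two
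$\tilde\ta_j$. So $w_i=A_i/B_{i+1}$ is $V$-invariant. The linear system
\[
w_i^2\,B_{i+1}^2/n-B_i^2/n=4a_i\qquad(i=1,2,3)
\]
for the $B_i^2/n$ has determinant $(\prod A_i/B_i)^2-1\neq0$.
Since $F=K(w_1,w_2,w_3)(B_1/B_3,B_2/B_3)$, we get $F^V=K(w_1,w_2,w_3)$.
The lifts permute the three pairs of lines $\{KA_i,KB_{i+1}\}$ as they permute the
$\tilde\ta_{i+2}$. So $G/V$ acts monomially on the $w_i$.
If $G$ is cubic, Proposition \ref{propC3} applies.
If $G=\langle V,\al\rangle$, the matrix of $\al$ is an involution other than $-I_3$, and
Lemma \ref{lemred} (ii) applies.

\subsection{The case of $\ep=1$}\label{ss23}

Now the $\tilde\ta_j$ generate a four-group, and $KA_i$ is its fixed line in $\Pi_i$.

Let $G$ be cubic.
A lift of $g$ multiplies $n$ by a constant, and this defines a homomorphism
$G\to K^\times/K^{\times2}$. It is trivial on $\si$.
It is also trivial on the stabilizer of the first axis: a lift of an element of this
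stabilizer multiplies $A_1$ and $B_1$ by constants, so it multiplies $A_1^2-B_1^2$ by a square.
Hence the homomorphism is trivial, and the lifts which fix $n$ form a central extension
$\widetilde G$ of $G$ by $\{\pm1\}$.
Setting $n=1$ and $y_i=a_i/x_i$, we obtain a monomial action of $\widetilde G$ on
$K(x_1,x_2,x_3)$, with matrices in $\cW$, in which the field fixed by $-1$ is $F$.
The $\tilde\ta_j$ and the lift of $\si$ of order $3$ generate a copy of $\cA$.
This copy is normal, being generated by all elements of order $3$ in $\widetilde G$.
Since $\tilde\ta_1(x_1)=x_1$, Proposition \ref{propiso} shows that
$F^G=K(x_1,x_2,x_3)^{\widetilde G}$ is rational.

Let $G=V$ or $\langle V,\al\rangle$.
In the second case a lift of $\al$ preserves $Kx_3$, $Ky_3$ and $KA_3$, so we can choose it
to be the identity on $\Pi_3$.
After scaling $x_2,y_2$ by a common factor, it acts by $x_1\leftrightarrow x_2$,
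$y_1\leftrightarrow y_2$.
In both cases put $u=(x_1x_2-y_1y_2)/x_3$ and $u'=(x_1y_2-y_1x_2)/y_3$. Then
\begin{equation}\label{equu}
ux_3+u'y_3=B_1A_2,\qquad ux_3-u'y_3=A_1B_2,\qquad a_3uu'=a_2B_1^2-a_1B_2^2.
\end{equation}
The lift $\tilde\ta_1$ interchanges $u$ and $u'$, and $\tilde\ta_3$ negates both.
So, with $r=B_2/B_1$, the elements
\[
p_1=(u+u')/B_1,\qquad p_2=(u-u')/B_2,\qquad p_3=rB_3/A_3
\]
are $V$-invariant.
The field $E=K(p_1,p_2,p_3,r)$ contains $y_3/x_3$, $u/B_1$ and $u'/B_1$.
By (\ref{equu}) it contains $A_1/x_3$ and $A_2/x_3$, and hence
$(B_1/x_3)^2=(A_1^2-4a_1n)/x_3^2$. Thus $[F:E]\leq2$.
The last equation of (\ref{equu}) reads
\[
r^2(a_3p_2^2-4a_1)=a_3p_1^2-4a_2,
\]
and its two sides are not zero since $E$ has transcendence degree $3$.
So $r^2\in K(p_1,p_2)$ and $F^V=K(p_1,p_2,p_3)$.
Finally, $\al$ interchanges $p_1,p_2$ and sends $p_3$ to $p_3/r^2$, so
Lemma \ref{lemred} (i) applies.

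\section{The case of $M_3$}\label{seM3}

In this section $V\subset G$.
Let $x_0$ be a monomial with exponent $(\frac12,\frac12,\frac12)$, and put $x_j=\ta_j(x_0)$.
Then $F=K(x_1,x_2,x_3)$ and $x_0x_1x_2x_3=c\in K^\times$.
The group $\cT$ is the symmetric group on the four exponents,
$\cW=\cT\times\langle-I_3\rangle$, and $\cO$ consists of the even permutations and the
negatives of the odd ones.

Since $V$ is normal and transitive on the $x_j$, every $g\in G$ acts by a permutation of the
$x_j$ combined with one substitution $x\mapsto c_gx^{\pm1}$, the same for all four variables.
We have $c_\si^3=c_\si^4=1$ if $\si\in G$, so the substitution is trivial on $G\cap\cA$.
As $\cW/\cA$ has exponent $2$, there is $a\in K^\times$ such that every substitution is one
of $x\mapsto\pm x$, $x\mapsto\pm a/x$.

For $\{j,k,l\}=\{1,2,3\}$, define $p_j,q_j\in F^V$ by
\[
p_jx_0x_j+q_j=x_0+x_j,\qquad p_jx_kx_l+q_j=x_k+x_l.
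\]
Then $p_j\neq0$, and $\iota_j(x)=(x-q_j)/(p_jx-1)$ is the involution of the projective line
over $F$ which permutes $x_0,\ldots,x_3$ as $\ta_j$ does.
Hence $\iota_j\iota_k=\iota_l$, so the product of the matrices of $\iota_j$ and $\iota_k$
has trace zero. This gives
\begin{equation}\label{eqpq}
p_jq_k+p_kq_j=2\quad(j\neq k),\qquad\text{that is,}\qquad q_j=\frac{p_k+p_l-p_j}{p_kp_l}.
\end{equation}
Since $x_j=\iota_j(x_0)$, we have $F=K(p_1,p_2,p_3)(x_0)$, and $x_0$ satisfies the quartic
equation $x\prod(x-q_j)=c\prod(p_jx-1)$. Therefore
\[
F^V=K(p_1,p_2,p_3).
\]
A permutation of the $x_j$ permutes the three pairs $(p_j,q_j)$ as it permutes the axes.
The substitution $x\mapsto-x$ negates all $p_j,q_j$, and $x\mapsto a/x$ sends $(p_j,q_j)$ to
$(q_j/a,ap_j)$.
Put $P_j=ap_j+q_j$ and $Q_j=ap_j-q_j$; these are not zero by (\ref{eqpq}).
Then $x\mapsto a/x$ fixes the $P_j$ and negates the $Q_j$, and
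\begin{equation}\label{eqPQ}
P_jP_k-Q_jQ_k=4a\qquad(j\neq k).
\end{equation}

\subsection{The cases where $V\subset G\subset\Sigma$}\label{ss31}

Two of the equations (\ref{eqPQ}) are linear in $(P_3,Q_3)$.
They are independent, since their right sides are equal and non-zero while $p_1\neq p_2$.
So $F^V$ is generated by
\[
(u_1,u_2,u_3,u_4)=(P_1+P_2,\ P_1-P_2,\ Q_1+Q_2,\ Q_1-Q_2),
\]
with $u_1^2-u_2^2-u_3^2+u_4^2=16a$.
The group $G$ acts by changes of sign, and Lemma \ref{lemQ} applies.

\subsection{The cubic groups other than $\cO$}\label{ss32}

If $G\subset\cT$, then $G$ permutes $p_1,p_2,p_3$ up to sign.
If $-I_3\in G$, choose $a$ so that $-I_3$ acts by $x\mapsto a/x$.
The field fixed by $\langle V,-I_3\rangle$ is then generated by the $P_j$ and the $Q_jQ_k$
with $j\neq k$.
By (\ref{eqPQ}) it is $K(P_1,P_2,P_3)$, and $G$ permutes the $P_j$ up to sign.
In both cases Lemma \ref{lemred} (ii) applies.

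\subsection{The case of $\cO$}\label{ss33}

Choose $a$ so that the odd permutations are combined with $x\mapsto a/x$.
Then $c=\pm a^2$, so the product of the four elements $x_j/\sqrt a$ is $\pm1$.
By Lemma \ref{lemtw} we may assume that $a=1$, keeping track of the bar, which is the
substitution $x\mapsto-x$. Put
\[
u_j=(P_j+2)/Q_j,\qquad\text{so that}\qquad \bar u_j=(P_j-2)/Q_j.
\]
By (\ref{eqPQ}) we have $u_j\bar u_k+u_k\bar u_j=2$ for $j\neq k$.
The $u_j$ and $\bar u_j$ generate $F^V$, and solving for the $\bar u_j$ as in (\ref{eqpq})
gives $F^V=K(u_1,u_2,u_3)$.

Put $z_j=u_k+u_l-u_j$ and use the notation of Lemma \ref{lemH}.
The group $G/V$ permutes the $z_j$, and its odd elements also negate them.
So it acts on functions of degree $0$ by ordinary permutations, and it fixes the element
$\la=\nu d$ of degree $1$. Hence $F^G=K(\nu,\nu^*,\la)$.

Put $R=u_1\bar u_1+u_2\bar u_2+u_3\bar u_3-2$.
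Then $z_j\bar z_j=R$ for all $j$, and $e_1\bar e_1=R+8$.
The first relation shows that $\bar f=R^mf^*$ for $f$ homogeneous of degree $m$.
In particular $\bar\nu=\nu^*$, and the second relation becomes $R(\nu\bar\nu-1)=8$.
With $\om=1/(\nu+1)$, the identities (\ref{eqstar}) and (\ref{eqnu}) now give
\[
\la\bar\la=-R\,\nu\bar\nu\,\frac{d^2}{U}
=-8\,\frac{\nu\bar\nu-\nu-\bar\nu-3}{\nu\bar\nu-1}
=-8\,\frac{1-2(\om+\bar\om)}{1-(\om+\bar\om)}.
\]
So $\om+\bar\om\in K(\la\bar\la)$, and
\[
F^G=K(\la+\bar\la,\ \la-\bar\la,\ \om-\bar\om).
\]
The bar multiplies each of these generators by $\pm1$, so Lemma \ref{lemtw} applies.

We have now treated every group in Lemma \ref{lemlist} other than $G_{7,1,1}$ and the
members of $\mathcal{N}$. This completes the proof of Theorem \ref{thmain}. \qed

\end{document}
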